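\documentclass[12pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\title{THE RATIONALITY THRESHOLD FOR WELL-QUASI-ORDERED PERMUTATION CLASSES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{exx}{Example}
\newenvironment{example}{\begin{exx}\rm}{\end{exx}}
\newcommand{\qed}{\hfill \rule{1ex}{1ex}}
\newenvironment{proof}{\noindent{\bf Proof}: }{\qed\medskip}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\maketitle

\begin{abstract}
Well-quasi-ordered permutation classes of growth rate less than
$\mu\approx 3.28277$ are shown to be in bijection with regular
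languages, and hence to have rational generating functions.  The
constant is best possible, even for algebraic generating functions.
This determines the threshold in a question of Brignall and Vatter.
\end{abstract}

\section{Introduction}

A recurring theme in the study of permutation patterns is that good
order-theoretic behaviour goes together with good enumerative
behaviour.  In this paper we find how fast a class with no infinite
antichain must grow before its generating function can fail to be
rational.

We regard a permutation as a finite set of points in the plane, no two
on a horizontal or vertical line, taken up to order isomorphism.  One
permutation is \emph{involved} in another if it can be obtained from it
by deleting points.  A \emph{class} is a set of permutations closed
downwards under involvement, and it is \emph{well-quasi-ordered} (wqo)
if it contains no infinite antichain.  If the class $\C$ has $c_n$
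members of length $n$ then its generating function is $\sum c_nx^n$ and
its \emph{growth rate} is $\gr(\C)=\limsup c_n^{1/n}$.

Vatter \cite{VatSmall} proved that there are only countably many classes
of growth rate below $\kappa\approx 2.20557$, all of them wqo, and
Albert, Ru\v{s}kuc and Vatter \cite{ARV} proved that they have rational
generating functions.  Infinite antichains appear at $\kappa$, and with
them non-algebraic generating functions.  It was conjectured in
\cite{VatSurvey} that wqo classes always have algebraic generating
functions.  However, Oudrar, Pouzet and Zaguia \cite{OPZ} found
uncountably many wqo classes, and Brignall and Vatter \cite{BV} found
uncountably many with distinct enumerations.  Two questions arise.

\begin{itemize}
\item How small can the growth rate of a wqo class be if its generating
function is not algebraic?  This is Question 10.1 of \cite{BV}.
\item At what growth rate do there first exist uncountably many wqo
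classes?
\end{itemize}

The results above give the lower bound $\kappa$ for both.  The closest
work to ours is that of Brignall and Jarvis \cite{BJ} on \emph{pin
classes}, the classes generated by a single infinite pin sequence.  They
showed that there are countably many pin classes of growth rate below
$\mu$ and uncountably many of growth rate $\mu$, where
$\mu\approx3.28277$ is the largest real zero of
\[z^5-4z^4+3z^3-2z^2-z+2.\]

We shall show that this constant governs all wqo classes.  Every wqo
class of growth rate less than $\mu$ has a rational generating function,
and there are only countably many such classes (Theorem \ref{main}).  No
finite basis is assumed.  On the other hand there are uncountably many
wqo classes of growth rate $\mu$, and there are wqo classes with
non-algebraic generating functions whose growth rates are arbitrarily
close to $\mu$ (Theorem \ref{sharp}).  Thus $\mu$ is the answer to the
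second question and is the infimum in the first.  We do not decide
whether that infimum is attained.

In Section \ref{GridSection} we introduce threads, which generalise pin
sequences, and show that below $\mu$ they are forced to be periodic.  In
Section \ref{ChainSection} we show that in a wqo class a long periodic
thread can be shortened.  Section \ref{StructureSection} proves that our
classes are built from periodic threads in a bounded number of steps,
and Section \ref{RegularSection} turns this into a regular encoding.
The examples are in Section \ref{SharpSection}.

We end this section by listing the standard results that we use.

\begin{enumerate}
\item (Higman \cite{Hig}.)  Finite sequences over a wqo set are wqo
under the subsequence embedding order.
\item (Morse and Hedlund \cite{MH}.)  A two-way infinite word with at
most $m$ factors of length $m$ is periodic, with period at most $m$.
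\item (Gy\'arf\'as and Lehel \cite{GL}.)  Suppose that each member of a
finite family is a non-empty union of at most $t$ closed intervals, and
that no $K$ members are pairwise disjoint.  Then some set of points, of
size bounded in terms of $t$ and $K$, meets every member.
\item (Marcus and Tardos \cite{MT}.)  For each permutation $\beta$ there
is a constant $c$ such that an $m\times m$ zero-one matrix with more
than $cm$ ones has a set of ones, in distinct rows and columns, forming
the pattern $\beta$.
\item (B\"uchi \cite{Buc}.)  A set of finite words that is definable in
monadic second-order logic is regular.
\end{enumerate}

\section{Gridded permutations}\label{GridSection}

Until the end of Section \ref{RegularSection}, $\C$ is a fixed wqo class
with $\gr(\C)<\mu$.  All constants may depend on $\C$.  We note that
$\mu<1/0.3046$.

\subsection{Box sums}

A \emph{gridding} of a permutation is a finite set of horizontal and
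vertical lines that avoid its points.  The resulting rows and columns
are called \emph{strips}, and a row and a column meet in a \emph{cell}.
A line \emph{splits} a set of gridded points if it passes between two of
them that lie in a common strip parallel to the line.  A
\emph{refinement} of a gridding is obtained by adding lines.

Isomorphisms and embeddings of gridded permutations must preserve cells.
A \emph{gridded class} is a set of gridded permutations, all with the
same numbers of rows and columns, that is closed under deleting points.
It \emph{lies over} $\C$ if its underlying permutations belong to $\C$.
The \emph{cell graph} of a gridded permutation has the non-empty strips
as vertices and the non-empty cells as edges, each cell joining its row
to its column.  The cell graph of a gridded class is the union of the
cell graphs of its members.

An \emph{orientation} directs each column to the left or right and each
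row up or down.  It therefore orders the points of each strip linearly.
We draw an arc $p\to p'$ whenever $p$ precedes $p'$ in some strip.  The
\emph{box sum} $\sigma\boxplus\tau$ consists of copies of $\sigma$ and
$\tau$ in which, in every strip, the points of $\sigma$ precede those of
$\tau$.  A gridded permutation is a box sum of its strong components,
and is called \emph{indecomposable} if it is strongly connected.  Sums
of this kind are studied in \cite{BBR,Jar}, and the following way of
counting them is used in \cite{Bev,BJ}.

For a finite set $S$ of indecomposables put
\[D_S(x)=\sum_F(-1)^{|F|}\prod_{\sigma\in F}x^{|\sigma|},\]
where $F$ ranges over the subsets of $S$ in which no two members meet a
common strip.

\begin{lemma}\label{test}
If $S$ is contained in a $\boxplus$-closed gridded class over $\C$, and
$D_S(x_0)\leq0$ for some $x_0>0$, then $\gr(\C)\geq1/x_0$.
\end{lemma}
\begin{proof}
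A gridded permutation determines its strong components and their order
in each strip.  So two words over $S$ have the same box sum if and only
if they differ by commuting letters that meet no common strip.  By the
formula of Cartier and Foata \cite{CF} these box sums have generating
function $1/D_S(x)$, whose radius of convergence is at most $x_0$.
Finally, a permutation has only polynomially many griddings with a given
number of lines.
\end{proof}

\begin{lemma}\label{shapes}
If a $\boxplus$-closed gridded class over $\C$ has a connected cell
graph, then that graph is $K_{1,3}$ or a path with at most five edges.
\end{lemma}
\begin{proof}
Any other connected bipartite graph contains one of the graphs below.
Let $S$ consist of one single point for each of its edges.
\[\begin{array}{l|l}
\mbox{graph}&D_S(x)\\\hline
K_{1,4}&1-4x\\
\mbox{4-cycle, or $K_{1,3}$ with one edge subdivided}&1-4x+2x^2\\
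\mbox{6-cycle}&1-6x+9x^2-2x^3\\
\mbox{path with six edges}&1-6x+10x^2-4x^3
\end{array}\]
Each polynomial is negative at $0.3$, so Lemma \ref{test} would give
$\gr(\C)>\mu$.
\end{proof}

\subsection{Threads}

A \emph{walk} in an oriented grid is a sequence $s_0,s_1,\ldots,s_n$ of
strips which are alternately rows and columns.  Its \emph{thread} is the
gridded permutation with points $z_1,\ldots,z_n$ defined as follows.
The point $z_i$ lies in the cell $s_{i-1}\cap s_i$.  In each strip the
points occur in order of their indices, except that $z_{i+1}$ precedes
$z_i$ in $s_i$ for $1\leq i<n$.

A run of consecutive points of a thread is a thread, and any subset of a
thread is the box sum of its maximal runs.  Reversing both the numbering
and the orientation of a thread gives a thread.

\begin{example}
With no lines, and both strips oriented positively, the threads are the
increasing oscillations, such as $315264$.  Now take one vertical line,
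and orient the row upwards and the columns away from the line.  The walk
that starts in the row and makes excursions to the left, right and left
columns has thread $4613|52$.
\end{example}

\begin{lemma}\label{shortest}
If $z_{n+1}\to z_n\to\cdots\to z_0$ is a shortest directed path in an
oriented gridded permutation, then $z_1,\ldots,z_n$ is a thread.
\end{lemma}
\begin{proof}
Let $s_i$ be a strip in which $z_{i+1}$ precedes $z_i$.  By minimality
$s_{i-1}\neq s_i$, so $z_i$ lies in the cell $s_{i-1}\cap s_i$.  Also by
minimality, if $j\geq i+2$ then $z_i$ precedes $z_j$ in any strip that
they share.  If $z_i$ and $z_{i+1}$ share a second strip then it is
$s_{i-1}$, and there the order is $z_i,z_{i-1},z_{i+1}$.
\end{proof}

If a thread uses at most two cells then some strip, the \emph{spine},
contains all its points.  Such a thread is indecomposable when $n\geq3$,
because $z_n\to\cdots\to z_1\to z_n$.

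For a two-way infinite walk $w$ let $\B(w)$ be the gridded class of all
box sums of threads of finite segments of $w$.  Suppose that $w$ uses
exactly two cells, $a$ and $b$.  Then $w$ is a sequence of two-step
excursions from the spine, and so is described by a two-way infinite
word $v$ over $\{a,b\}$.  Let $p(m)$ be the number of factors of $v$ of
length $m$, and let $e$ be the number of $aa,bb$ that are factors.  The
next count is essentially that made for pin classes in \cite{BJ}.

\begin{lemma}\label{count}
The indecomposables of $\B(w)$ have generating function
\[g_v(x)=2x+2x^2+(2+2e)x^3+\sum_{m\geq2}
\Big(\big(p(m)+p(m+1)\big)x^{2m}+2p(m+1)x^{2m+1}\Big).\]
\end{lemma}
\begin{proof}
Every indecomposable is a thread.  Each cell contributes a single point
and an \emph{inversion}, that is, two points ordered oppositely by their
two strips.  At length three there is an inversion in either cell with a
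point of the other cell between its points, and there are two one-cell
threads for each of $aa,bb$ that occurs.

For $n\geq4$ the order in the spine begins $z_1,z_3,z_2$ if the walk
starts in the spine, and $z_2,z_1,z_4$ otherwise.  The first and third
of these points form an inversion in the former case only.  So the
gridded permutation determines the numbering of its points, and hence
the walk.  It remains only to count the walks of the two kinds.
\end{proof}

If $p(m)=m+1$ for all $m$ and $e=1$, this series is
\[g_*(x)=2x+2x^2+4x^3+\sum_{n\geq4}(n+3)x^n.\]
Since $(1-x)^2(1-g_*(x))=1-4x+3x^2-2x^3-x^4+2x^5$, we have
$g_*(1/\mu)=1$.

\begin{proposition}\label{periodic}
There is an integer $q\geq6$ such that every two-way infinite walk $w$
for which $\B(w)$ lies over $\C$ uses at most two cells and has period
$q$.
\end{proposition}
\begin{proof}
Suppose that $w$ uses three or more cells.  Its cell graph is given by
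Lemma \ref{shapes}.  The walk turns back at each leaf, so each pendant
edge carries an inversion.  Let $S$ consist of these inversions and the
single points, and put $A=x+x^2$.  For $K_{1,3}$ and the paths with four
and five edges, $D_S$ is respectively
\[1-3A,\qquad 1-2A-2x+2Ax+A^2,\qquad 1-2A-3x+4Ax+A^2+x^2-A^2x.\]
At $x=0.3046$ these are less than $-0.19$, $-0.003$ and $-0.02$, which
is impossible by Lemma \ref{test}.

Now let the cell graph be a path with edges $a,b,c$.  The walk has
consecutive steps $aab$ or $baa$, and also $ccb$ or $bcc$.  These give
two indecomposables of length three.  It also has consecutive steps
$baab$ or $aaa$, which give one further indecomposable.  When these
three are added to $S$, $D_S$ becomes
\[1-3x-2x^2-2x^3+A^2-R,\qquad\mbox{where } R=x^4\mbox{ or }R=x^3(1-A).\]
At $x=0.3046$ the terms before $R$ total less than $0.003$, while
$R>0.008$.  This too is impossible.

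So $w$ uses at most two cells.  Choose $x_0>1/\mu$ with
$x_0\,\gr(\C)<1$, and $N\geq3$ such that the terms of $g_*(x_0)$ of
degree at most $N$ total more than $1$.  If $w$ uses two cells then
Lemmas \ref{test} and \ref{count} show that $p(m)\leq m$ for some
$m\leq N$.  Hence $v$ has period at most $N$.  If $w$ uses one cell it
has period $2$.  We may therefore take $q=2\cdot N!$.
\end{proof}

\section{Chains}\label{ChainSection}

We now fix $q$.  A \emph{chain} in a permutation is a sequence of points
$z_1,\ldots,z_n$ which, in some oriented gridding of those points with
at most one line, is the thread of a segment of a walk of period $q$.
The oriented grid and the periodic walk, with its starting position,
make up the \emph{type} of the chain.  There are finitely many types.

A point \emph{separates} two others if it lies between them horizontally
or vertically.  It \emph{cuts} the chain \emph{at} $i$ if it separates
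$z_i$ from $z_{i+q}$.  Chains have the following properties.

\begin{description}
\item[(C1)] The reverse of a chain is a chain.  So is any run of
consecutive points, which we call a \emph{subchain}.
\item[(C2)] For a given type and $i<j$, the relative position of $z_i$
and $z_j$ depends only on the residues of $i$ and $j$ modulo $q$ and on
whether $j=i+1$.
\item[(C3)] The points $z_{i-1}$ and $z_{i+q+1}$, when they exist, cut
the chain at $i$.  No $z_j$ with $j<i-1$ or $j>i+q+1$ does so.
\item[(C4)] For any horizontal or vertical line avoiding the chain there
is an index $k$ such that the line splits neither $z_1,\ldots,z_{k-1}$
nor $z_{k+2},\ldots,z_n$.  In particular it passes between $z_i$ and
$z_{i+q}$ only if $k-q\leq i\leq k+1$.
\end{description}

The first three are immediate from the definition.  For (C4), consider
the strip parallel to the line that contains it.  Take $k$ to be the
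least index of a point of that strip beyond the line, or $n+1$ if there
is none.

\begin{lemma}\label{rigid}
Let $Y$ be a chain of length $m\geq6q+2$ whose points all belong to a
chain $Z$.  Then some subchain of $Y$ of length at least $(m-2)/2$ is a
subchain of $Z$ or of its reverse.
\end{lemma}
\begin{proof}
By (C4), $Y$ has a subchain $Y'=y_1,y_2,\ldots$ of this length which is
not split by the grid line of $Z$.  So the points in any strip of $Y'$
lie in one strip of $Z$, and the two orientations either agree or
disagree.  Each non-empty cell of $Y'$ contains three points
$y_i,y_{i+q},y_{i+2q}$, and its two strips order them alike.  Two of the
three are not consecutive in $Z$, and so are ordered alike by their two
strips in $Z$.  Thus the orientations agree on both strips of the cell
or on neither.  The cell graph is connected so, after reversing $Z$ if
necessary, they agree everywhere.

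Every arc of $Y'$ is now an arc of $Z$.  The set
$\{y_i,y_{i+1},y_{i+2}\}$ is strongly connected, so its indices in $Z$
form an interval.  These intervals are distinct, and successive ones
share two elements.  They therefore move by one place at each step,
always in the same direction, and the lemma follows.
\end{proof}

A chain $x_1,\ldots,x_m$ in $\pi$ is \emph{clean} if no point of $\pi$
outside it cuts it at any $i$ with $1<i<m-q$.  It is \emph{maximal} if
it is not a proper subchain of a chain in $\pi$.  The next result says
that a maximal chain cannot be anchored on both sides of a long clean
subchain.

\begin{proposition}\label{free}
There is a constant $L\geq5q$ with the following property.  Let
$Z=z_1,\ldots,z_n$ be a maximal chain in $\pi\in\C$, and let
$X=z_a,\ldots,z_b$ be a clean subchain of length at least $L$.  Then
either no point outside $Z$ cuts $Z$ at any $i>a$, or no point outside
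$Z$ cuts $Z$ at any $i<b-q$.
\end{proposition}
\begin{proof}
Suppose not.  Then there are examples, with $X$ arbitrarily long, in
which points $r,r'$ outside $Z$ cut it at some $i\geq b-q$ and some
$i\leq a$ respectively.  This situation is symmetric under reversal.  It
persists in the permutation $\rho=Z\cup\{r,r'\}$, which belongs to $\C$.
Each of the (at most four) lines through $r$ and $r'$ gives an index as
in (C4), and we call these indices \emph{special}.

Take a sequence of examples $(\rho_j,Z_j,X_j)$ with $|X_j|\to\infty$.
By passing to a subsequence we may assume that each distance between two
special indices is either always at most some constant $c$, or tends to
infinity.  As $\C$ is wqo, we may also assume that each $\rho_j$ is
involved in the next.  Choose $k$ with $|X_k|$ large compared with $c$
and $q$.  Then choose $j>k$ so that any two special indices of $Z_j$
differ by at most $c$ or by more than $|\rho_k|+4q$.  Regard $\rho_k$ as
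a subset of $\rho_j$.

All but at most two points of $X_k$ lie in $Z_j$.  By Lemma \ref{rigid}
there is a subchain $Y$ of $X_k$, of length more than $c+12q$, which is
a subchain of $Z_j$ up to reversal.  Let $W$ be the maximal run of
points of $Z_j$ that contains $Y$ and lies in $\rho_k$.  The special
indices within $2q$ of $W$ are within $c$ of one another.  So $Y$ has a
subchain $Y'$ of length $3q$ that lies to one side of them all, at
distance more than $2q$.  Let $W'=w_1,\ldots,w_m$ begin with $Y'$ and
run away from these indices to the end of $W$.  The points of
$\rho_j\setminus Z_j$ do not cut $W'$, and no successor of $w_m$ along
$Z_j$ extends $W'$ within $\rho_k$.  Hence, by (C3),
\begin{equation}\label{tail}
\mbox{no point of $\rho_k$ outside $W'$ cuts $W'$ at any $i\geq2$.}
\end{equation}

Number $Z_k$ so that it passes through $w_1,\ldots,w_{3q}$ in that
order.  Suppose that it continues through $w_1,\ldots,w_h$, where
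$h\geq3q$, and has a further point.  That point separates $w_{h-q}$ from
$w_h$, so by (\ref{tail}) and (C3) it is $w_{h+1}$.  Therefore $Z_k$
ends with $w_1,\ldots,w_h$ for some $h\leq m$.

Suppose that $h<m$.  For $h-q\leq i\leq h$ the pair $w_i,w_{h+1}$ has
the same relative position as $w_{i-q},w_{h+1-q}$.  No earlier point of
$Z_k$ separates $w_{h+1-q}$ from $w_{h+1}$.  By (C2), $Z_k$ followed by
$w_{h+1}$ is then a chain, contrary to maximality.

So $Z_k$ ends with $W'$.  But $Y'$ lies in $X_k$, so the outside point
that cuts $Z_k$ at some $i\geq b-q$ contradicts (\ref{tail}).
\end{proof}

Let $x_1,\ldots,x_m$ be a clean chain with $m\geq L$.  To \emph{shorten}
it we keep only $x_1,\ldots,x_{m-q}$, with their mutual positions, and
give $x_{m-q}$ the position that $x_m$ had relative to the points
outside the chain.  By cleanness and (C2), doing this at the other end
gives the same result.

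\begin{corollary}\label{shorten}
Shortening a clean chain of length at least $L$ in a member of $\C$
gives a member of $\C$.
\end{corollary}
\begin{proof}
Let the chain be $z_a,\ldots,z_b$ within a maximal chain
$Z=z_1,\ldots,z_n$.  By Proposition \ref{free} and symmetry we may
assume that no outside point cuts $Z$ at any $i>a$.  By (C2), shortening
turns $Z$ into a copy of $z_1,\ldots,z_{n-q}$.  Relative to the points
outside $Z$, its $i$th point is placed like $z_i$ if $i<b-q$, and like
$z_{i+q}$ otherwise.  In the latter case $z_{i+q}$ is itself placed like
$z_i$.  So the result is isomorphic to the permutation obtained by
deleting the last $q$ points of $Z$.
\end{proof}

\begin{corollary}\label{twocuts}
There is a constant $L'$ such that no chain $z_1,\ldots,z_n$ in a member
of $\C$ is cut by outside points at indices $i<i'$ for which $i$,
$i'-i$ and $n-i'$ are all at least $L'$.
\end{corollary}
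\begin{proof}
Delete everything but the chain and the cutting points.  If $L'$ is
large then (C3) shows that these points cannot extend the chain, which
is therefore maximal.  By (C4) they cut it at no more than $4(q+2)$
indices.  So there is a clean subchain of length $L$ between $i$ and
$i'$, contrary to Proposition \ref{free}.
\end{proof}

\section{A structure theorem}\label{StructureSection}

Let $\T_0$ be the class of permutations that are involved in chains.
For $d\geq1$ let $\T_d$ consist of the permutations which, in some
oriented gridding with at most $d$ lines, are box sums of gridded
members of $\T_{d-1}$.  These form an increasing sequence of classes.  A
family of permutations, gridded or not, is \emph{tame} if its underlying
permutations lie in a single $\T_d$.  Otherwise it is \emph{wild}.  Our
aim is to prove that $\C$ is tame.

Tameness is preserved by finite unions, by downward closure, and by
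taking box sums in grids of bounded size.  Two sets of points that share
no strip form a box sum in any orientation.  In particular, tameness is
preserved by adding boundedly many points, since each can be given a row
and a column of its own.

\subsection{Refining a gridding}

\begin{lemma}\label{separate}
For all $d$ and $k$ there is $k'$ such that every gridding of a member
of $\T_d\cap\C$ with at most $k$ lines has a refinement, with at most
$k'$ lines, in which each component of the cell graph has at most five
edges.
\end{lemma}
\begin{proof}
We use induction on $d$.  For $d=0$ it is enough to treat a whole chain.
Add the chain's own grid line.  By (C4) the chain can be divided into
boundedly many subchains, none of them split by a given line.  Now draw
a line between any two points that are horizontally or vertically
adjacent and belong to different subchains.  This takes boundedly many
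lines, and afterwards no strip meets two subchains.  Each subchain
occupies at most four cells: two for its interior points and one for
each end.

For $d>0$, superimpose the given lines on a gridding in which
$\pi=\pi_1\boxplus\cdots\boxplus\pi_m$ with each $\pi_i$ in $\T_{d-1}$.
This remains a box sum in the inherited orientation.  Call a set of
points \emph{heavy} if its cell graph has a component with six or more
edges.  Remove the shortest heavy initial segment of
$\pi_1,\ldots,\pi_m$, and repeat for as long as possible.

The number of segments removed is bounded in terms of $d$ and $k$.
Otherwise, in some fixed oriented grid, arbitrarily many segments would
have the same component $H$ with at least six edges.  Then all box sums
of single points in the cells of $H$ would lie over $\C$, contrary to
Lemma \ref{shapes}.

Detach the last summand from each removed segment.  This expresses $\pi$
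as a box sum of boundedly many pieces, each of which is in $\T_{d-1}$ or
is not heavy.  Add lines so that no strip meets two pieces.  Finally,
apply the inductive hypothesis to each piece of the first kind, within
its own strips.
\end{proof}

The next proof uses the merging argument of Guillemot and Marx
\cite{GM}.

\begin{lemma}\label{degree}
There is a constant $\Delta$ such that every gridding of a member of
$\C$ with $k$ lines has a refinement whose cell graph has at most
$2k+4$ vertices and maximum degree at most $\Delta$.
\end{lemma}
\begin{proof}
By the Marcus--Tardos theorem there is $c\geq1$ such that a cell graph
of a member of $\C$ with $m$ vertices has at most $cm$ edges.  Put
$\Delta=8c$.  Ignore empty strips, and start from the refinement in
which every strip contains one point.  Repeatedly merge two adjacent
parallel strips that are not separated by a given line and whose degrees
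total at most $\Delta$.  No degree ever exceeds $\Delta$.  When the
process stops, with $m$ strips, there are at least $(m-k-2)/2$ disjoint
pairs of strips whose degrees total more than $\Delta$.  Hence
$4c(m-k-2)\leq2cm$.
\end{proof}

\subsection{Critical classes}

A gridded class over $\C$ is \emph{critical} if it is wild but all its
proper gridded subclasses are tame.

\begin{lemma}\label{critical}
Every wild gridded class over $\C$ contains a critical class.  If $\I$
is critical then any two of its members are involved in a third, and its
cell graph is connected with diameter at most $11$.
\end{lemma}
\begin{proof}
Consider a nested family of wild gridded classes over $\C$.  As $\C$ is
wqo, there is a least one among their underlying classes.  A permutation
has only finitely many griddings of the relevant shape, so the
intersection of the family has this same underlying class and is wild.
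Zorn's lemma now gives the first statement.

If $\sigma,\tau\in\I$ had no common extension in $\I$, then $\I$ would
be the union of the two tame subclasses that avoid $\sigma$ and avoid
$\tau$.

Fix a non-empty cell $e$ of $\I$.  The members of $\I$ that miss $e$
form a tame class.  For $\pi\in\I$ apply Lemma \ref{separate} to the
points outside $e$.  Let $\pi_0$ consist of the points in $e$ together
with those components of the refinement that meet the original row or
column of $e$, and let $\pi_1$ be the rest.  No refined strip meets both
$\pi_0$ and $\pi_1$, and the $\pi_1$ form a tame family.  So the $\pi_0$
form a wild family, and their downward closure in the original grid is
$\I$.  It follows that every vertex of the cell graph of $\I$ is within
distance five of an end of $e$.
\end{proof}

The next proof slices a family of copies of a permutation by boundedly
many lines, a technique used for rectangles in \cite{VatSmall}.

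\begin{proposition}\label{closed}
If $\C$ is wild then some critical class is $\boxplus$-closed in a
suitable orientation.
\end{proposition}
\begin{proof}
Consider the critical classes whose cell graphs have maximum degree at
most $\Delta$.  There is at least one, in the grid with no lines.  By
Lemma \ref{critical} their numbers of non-empty strips are bounded.  Let
$\I$ be one for which this number is greatest.

Let $\beta\in\I$ be non-empty.  A copy of $\beta$ in a member of $\I$
spans a closed interval of abscissae in each column that it meets, and
a closed interval of ordinates in each row that it meets.  We place the
two axes end to end and call the union of these intervals the
\emph{hull} of the copy.  We claim that, for every $K$, some member of
$\I$ contains $K$ copies of $\beta$ with disjoint hulls.

Suppose not.  By the Gy\'arf\'as--Lehel theorem, in every $\pi\in\I$
boundedly many coordinates meet all the hulls.  We may take them to be
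coordinates of points of $\pi$.  Delete those points and draw lines at
these coordinates, so that every surviving copy of $\beta$ is split by a
new line.  Then refine further by Lemma \ref{degree}.

The resulting family is wild.  It uses only finitely many refined grids
and cell graphs, so some choice of these gives a wild subfamily.  The
downward closure of this subfamily contains a critical class $\J$, of
maximum degree at most $\Delta$.  Erasing the new lines turns $\J$ into
a wild subclass of $\I$, and hence into $\I$ itself.  So each non-empty
strip of $\I$ contains a non-empty strip of $\J$, and by the choice of
$\I$ it contains only one.  A member of $\J$ that becomes $\beta$ is
thus a surviving copy of $\beta$ which no new line splits.  This
contradiction proves the claim.

Copies with disjoint hulls are linearly ordered in each strip that
$\beta$ meets.  Apply the Erd\H{o}s--Szekeres theorem to each strip in
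turn.  It shows that, for some orientation, $\I$ contains arbitrarily
long sums $\beta\boxplus\cdots\boxplus\beta$.  There are finitely many
orientations, and any finitely many members of $\I$ have a common
extension.  So one orientation serves for every $\beta$, and in this
orientation $\I$ is $\boxplus$-closed.
\end{proof}

\begin{theorem}\label{structure}
$\C$ is contained in $\T_d$ for some $d$.
\end{theorem}
\begin{proof}
Suppose not, and let $\I$ be given by Proposition \ref{closed}.  Its
indecomposables form a wild family, so their downward closure is $\I$.

Call $\beta\in\I$ \emph{full} if it meets every non-empty cell of $\I$.
A point \emph{outflanks} a copy of a full $\beta$ if it precedes the
whole copy in one of its two strips and follows the whole copy in the
other.  We first show that there is a full $\beta$ no copy of which is
outflanked in any member of $\I$.  If not, then by taking common
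extensions we find one cell, and one choice of the strip in which the
point comes first, that serve for every $\beta$.  Consider the class of
permutations that occur in this cell.  Up to symmetry it is closed under
direct sums and under $\sigma\mapsto1\ominus\sigma$.  It therefore
contains all $231$-avoiding permutations, which have growth rate
$4>\mu$.  So $\beta$ exists.  By enlarging it we may assume that its
underlying permutation is not in $\T_0$.

Let $K$ be large and let $\pi\in\I$ be an indecomposable that contains a
box sum $\beta_1\boxplus\cdots\boxplus\beta_K$ of copies of $\beta$.
For a point $p$ in a strip $s$, let $\lambda_s(p)$ be the number of
these copies that wholly precede $p$ in $s$.  No copy is outflanked, so
the values for the two strips of $p$ differ by at most $1$.  Let
$\lambda(p)$ be the smaller value.  Then
\begin{equation}\label{level}
p\to p'\quad\mbox{implies}\quad\lambda(p)\leq\lambda(p')+1.
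\end{equation}

Take a shortest directed path from a point of $\beta_K$ to a point of
$\beta_1$.  By Lemma \ref{shortest} its interior is a thread in $\I$.
There is a constant $E$, independent of $K$, such that removing $E$
points from each end of a long thread in $\I$ leaves a chain.  For
otherwise a stretch of $2q$ steps that uses three cells, or does not
have period $q$, would occur arbitrarily far from both ends of such
threads.  K\"onig's lemma would then give a two-way infinite walk
contradicting Proposition \ref{periodic}.  So $\pi$ has a chain
$z_1,\ldots,z_n$, a thread in the grid of $\I$, with
\begin{equation}\label{climb}
\lambda(z_1)\leq E+1,\qquad\lambda(z_{i+1})\leq\lambda(z_i)+1,\qquad
\lambda(z_n)\geq K-E-2.
\end{equation}

Each $\beta_j$ has a point $r_j$ which is outside the chain but lies in
a strip $s$ that the chain meets.  Indeed, if the chain misses some
non-empty cell of $\I$ then, by connectivity, it misses one in such a
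strip, and $\beta_j$ has a point there.  If it misses none we use the
fact that $\beta$ is not in $\T_0$.

Suppose that $K/4\leq j\leq3K/4$, and take a residue class
$z_u,z_{u+q},\ldots$ of chain points lying in $s$.  These points occur
in $s$ in order of their indices.  Since $\lambda_s(r_j)=j-1$,
(\ref{climb}) shows that $r_j$ comes after the first of them and before
the last.  So $r_j$ lies between $z_i$ and $z_{i+q}$ in $s$ for some
$i$.  Then $\lambda(z_i)\leq j-1$ and $\lambda(z_{i+q})\geq j-2$, whence
\[j-q-2\leq\lambda(z_i)\leq j-1.\]

Let $i$ and $i'$ be the indices so obtained from $j=\lfloor K/3\rfloor$
and $j=\lfloor2K/3\rfloor$.  If $i'\leq i$ then $z_i$ can be reached
from $z_{i'}$ by at most two arcs, which contradicts (\ref{level}).  So
$i<i'$.  By (\ref{climb}), each of $i$, $i'-i$ and $n-i'$ is at least
$K/3$ minus a constant.  For large $K$ this contradicts Corollary
\ref{twocuts}.
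\end{proof}

\section{Regularity results}\label{RegularSection}

We shall encode permutations by words, select one code for each
permutation, and remove finitely many regular sets of forbidden codes.
This scheme was used for monotone segment sets by Albert, Atkinson and
Ru\v{s}kuc \cite{AAR}, and for geometric grid classes in \cite{AABRV}.
Braunfeld \cite{Bra} applied monadic second-order (MSO) logic to the
latter classes, and we use that logic to make the selection.

\subsection{An encoding}

Fix $d$ with $\C\subseteq\T_d$.  A \emph{decomposition} of a permutation
is made in $d+1$ rounds.  Initially the whole permutation is a single
part.  In each round every part is given an oriented gridding with at
most $d+1$ lines, and is replaced by its strong components.  We require
that the final parts, the \emph{leaves}, are chains in their last
griddings.  Every member of $\T_d$ has a decomposition, since the strong
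components of a subset of a chain are chains.

Give each point a \emph{label} that records the oriented grid and the
cell in which it lay in each round, the type of its leaf, and its index
in the leaf modulo $q$.  There are finitely many labels.  A labelling
that arises in this way is called \emph{valid}.

We order the strong components of a part as follows.  Let $R(U)$ be the
set of points of the part from which the component $U$ can be reached.
Put $U$ before $U'$ if the leftmost point of the symmetric difference of
$R(U)$ and $R(U')$ belongs to $R(U')$.  This is a linear order
compatible with the arcs, so the part is the box sum of its components
in this order.

The \emph{code} of a leaf is its sequence of labels, in chain order.
The code of any other part is the sequence of the codes of its
components, each enclosed in brackets.  The depth of bracketing is
bounded.  We may therefore absorb the brackets into adjacent letters, so
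that a code has the same length as its permutation.

A code $w$ determines its permutation $\pi(w)$.  For two points in one
leaf we use (C2).  For two other points we look at the round in which
they were separated.  If they then lay in different columns, their
horizontal order is that of the columns.  If not, it is given by their
order in $w$ and the orientation of the column.  The vertical order is
found in the same way.  Thus both orders are MSO-definable in $w$.

Among the valid labellings of a permutation we distinguish the one that
is lexicographically least when read from left to right.  Let $\W$ be
the set of codes of distinguished labellings.  Then $w\mapsto\pi(w)$ is
one-to-one on $\W$, and its image contains $\C$.

\begin{lemma}\label{section}
$\W$ is regular.
\end{lemma}
\begin{proof}
Regard a permutation as a set with two linear orders, and a labelling as
a tuple of subsets.  Reachability is MSO-definable.  Hence so are the
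parts in each round, and the order of the components of each part.

The order within a leaf is also definable.  It is obtained from the
order in the spine by interchanging certain adjacent pairs.  From one
point of the spine to the next the index changes by $-1$, $1$, $2$ or
$3$.  Since $q\geq6$, the residues in the labels identify the pairs to
be interchanged.

So there is an MSO formula which says that a labelling is valid: the
labels describe an oriented gridding of each part, and each leaf is a
chain of the stated type with the stated residues.  By quantifying over
labellings we can also say that a labelling is distinguished.

A word belongs to $\W$ if and only if it is correctly bracketed, the two
relations that it defines are linear orders, its letters form the
distinguished labelling of the resulting permutation, and its order and
brackets are those determined by that labelling.  These are all MSO
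conditions on the word.
\end{proof}

\subsection{The main theorem}

For leaf codes write $u\preceq u'$ if $u$ can be obtained from $u'$ by
repeatedly deleting the last $q$ letters of a factor that has period $q$
and length at least $L$.  Extend this to all codes, one level of
brackets at a time, by the subsequence embedding order.

\begin{lemma}\label{order}
\begin{enumerate}
\item Codes are wqo under $\preceq$.
\item For each $w\in\W$ the set $\{w'\in\W\mid w\preceq w'\}$ is
regular.
\item If $w\preceq w'$ and $\pi(w')\in\C$ then $\pi(w)\in\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be a leaf code, and consider its maximal factors of period $q$
that have length at least $L-q\geq4q$.  Two of them overlap in fewer
than $q$ letters, and they can be lengthened independently.  So the
words above $u$ form a set
\[u_0v_1^*u_1\cdots v_k^*u_k,\]
with one word $v_i$ of length $q$ for each such factor.  This set is
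regular.  It is also wqo, because increasing the exponents moves up in
the order.

By (C4), a leaf code has boundedly many positions $i$ at which the $i$th
and $(i+q)$th letters differ.  Our deletions preserve the number of such
positions.  So every leaf code lies above one of finitely many words,
and leaf codes are wqo.  Part 1 now follows from Higman's theorem.

For part 2 we use induction on the depth.  The words above
$[c_1]\cdots[c_m]$ form the set $B^*[U_1]B^*\cdots[U_m]B^*$.  Here $U_i$
is the set of words above $c_i$, and $B$ is the regular set of all
bracketed words of the appropriate depth.  We intersect the final set
with $\W$.

For part 3, note that deleting a bracketed factor merely deletes the
corresponding points.  A factor of a leaf code with period $q$
represents a clean chain.  This follows from (C3) for the other points
of the leaf, and from the decoding rule for points outside the leaf.
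Deleting the last $q$ letters of the factor shortens this chain, so
Corollary \ref{shorten} applies.
\end{proof}

\begin{theorem}\label{main}
Every wqo class of growth rate less than $\mu$ is in length-preserving
bijection with a regular language, and so has a rational generating
function.  There are only countably many such classes.
\end{theorem}
\begin{proof}
By Lemma \ref{order} the set $\{w\in\W\mid\pi(w)\notin\C\}$ is closed
upwards in $\W$ and has finitely many minimal elements.  It is therefore
a finite union of regular sets.  By Lemma \ref{section} its complement
in $\W$ is regular, and this complement is in length-preserving
bijection with $\C$.  Finally, $\C$ is determined by $q$, $d$ and a
finite automaton.
\end{proof}

\section{Classes of growth rate near $\mu$}\label{SharpSection}

Our examples are pin classes of the kind studied in \cite{BJ,BV,Jar}.
Take one vertical line, and orient the row upwards and the columns away
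from the line.  A two-way infinite word $v$ over $\{a,b\}$ that uses
both letters describes a walk $w$.  Let $\V(v)$ be the class underlying
$\B(w)$.

Every indecomposable meets the row, so $\B(w)$ has generating function
$1/(1-g_v)$.  Thus the growth rate $\gamma(v)$ of $\V(v)$ is given by
$g_v(1/\gamma(v))=1$.  The coefficient of $x^n$ in $g_v$ is at most
$4\cdot2^{n/2}$, the root is less than $1/2$, and $g_v'\geq2$ on
$[0,1/2]$.  Lemma \ref{count} therefore has two consequences.

\begin{itemize}
\item If $v$ and $v'$ have the same factors of length $m$, then
$|\gamma(v)-\gamma(v')|$ is bounded by a quantity that tends to $0$ as
$m\to\infty$.
\item If the factors of $v'$ form a proper subset of those of $v$, then
$\gamma(v')<\gamma(v)$.
\end{itemize}

Suppose that $v$ is \emph{uniformly recurrent}, that is, each factor
occurs in all sufficiently long factors.  Then each thread of $w$ is
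involved in all sufficiently long ones, and so $\V(v)$ is wqo by
Higman's theorem.

\begin{theorem}\label{sharp}
There are uncountably many wqo classes of growth rate $\mu$.  For every
$\epsilon>0$ there is a wqo class whose growth rate is transcendental
and less than $\mu+\epsilon$.  Its generating function is not D-finite,
and in particular is not algebraic.
\end{theorem}
\begin{proof}
The first statement is essentially due to Brignall and Jarvis \cite{BJ}.
A Sturmian word $v$ is uniformly recurrent and has $g_v=g_*$, so $\V(v)$
is wqo with growth rate $\mu$.  The proof of Lemma \ref{rigid} uses
periodicity only to find three pairwise non-consecutive points in each
cell, and so it applies to long Sturmian threads.  The two cells of $Y'$
fall in different cells of $Z$, as $Z$ has no long run in one cell.
Hence if $\V(v)=\V(v')$ then $v$ and $v'$ share arbitrarily long
factors, up to reversal and interchange of the letters.  So each class
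arises from at most two of the uncountably many letter frequencies.

For the second statement put $A_0=a^mb$ and $B_0=a^{m+1}b$.  Given two
non-commuting words $A_i,B_i$, let $v_i$ be a two-way infinite product
of them that contains all their finite products.  The word $v_0$ has
$p(j)=j+1$ for $j\leq m$, and has $e=1$.  So $\gamma(v_0)<\mu+\epsilon$
if $m$ is large.

List the real algebraic numbers as $\alpha_0,\alpha_1,\ldots$.  At stage
$i$ choose an integer $m_i$, larger than those chosen earlier.  If
$\alpha_i<\gamma(v_i)$, make it so large that $\gamma(v)>\alpha_i$ for
every $v$ with the same factors of length $m_i$ as $v_i$.  Let $U$ be a
product of $A_i$ and $B_i$ that contains all these factors, and put
\[A_{i+1}=UA_iB_i,\qquad B_{i+1}=UB_iA_i.\]
These words are distinct and of equal length, so they do not commute.
The word $v_{i+1}$ has the same factors of length $m_i$ as $v_i$.  Its
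factors form a proper subset of those of $v_i$, since their number grows
at a smaller exponential rate.

The words that are factors of every $v_i$ are the factors of a word $v$,
which has the same factors of length $m_i$ as $v_i$.  It is uniformly
recurrent because each of these factors occurs in both $A_{i+1}$ and
$B_{i+1}$.  We have $\gamma(v)<\gamma(v_i)$ for all $i$, and
$\gamma(v)>\alpha_i$ whenever $\alpha_i<\gamma(v_i)$.  So $\gamma(v)$ is
transcendental.  But the finite singularities of a D-finite series with
rational coefficients are algebraic numbers.
\end{proof}

\section{Final remarks}

We have shown that a wqo class can fail to have a rational generating
function only when its growth rate is large enough to accommodate an
aperiodic pin sequence.  By Theorems \ref{main} and \ref{sharp}, the
thresholds for rational, algebraic and D-finite generating functions are
all equal to $\mu$.  The enumeration of wqo classes of growth rate
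exactly $\mu$ remains open.  We expect that their generating functions
are rational too, since all Sturmian words have the same number of
factors of each length.  A proof would need leaves more general than our
chains, and their codes would no longer form a regular language.

Our argument is also not effective.  The constant $L$, the depth $d$ and
the forbidden codes all come from compactness or from well-quasi-order.
It would be useful to have bounds on $d$ for natural families of
classes, as a first step towards computing the automata.

\begin{thebibliography}{99}

\bibitem{AABRV} M.H. Albert, M.D. Atkinson, M. Bouvel, N. Ru\v{s}kuc,
V. Vatter, Geometric grid classes of permutations, \emph{Trans. Amer.
Math. Soc.} 365 (2013).

\bibitem{AAR} M.H. Albert, M.D. Atkinson, N. Ru\v{s}kuc, Regular closed
sets of permutations, arXiv preprint, 2002.

\bibitem{ARV} M.H. Albert, N. Ru\v{s}kuc, V. Vatter, Inflations of
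geometric grid classes of permutations, \emph{Israel J. Math.} 205
(2015).

\bibitem{Bev} D. Bevan, Growth rates of geometric grid classes of
permutations, \emph{Electron. J. Combin.} 21 (2014).

\bibitem{BBR} D. Bevan, R. Brignall, N. Ru\v{s}kuc, On cycles in
monotone grid classes of permutations, arXiv preprint, 2024.

\bibitem{Bra} S. Braunfeld, Decidability in geometric grid classes of
permutations, arXiv:2308.04201.

\bibitem{BJ} R. Brignall, B. Jarvis, Pin classes II: Small pin classes,
\emph{Discrete Math. Theor. Comput. Sci.} 27:1 (2026), \#11.

\bibitem{BV} R. Brignall, V. Vatter, Uncountably many enumerations of
well-quasi-ordered permutation classes, arXiv:2211.12397.

\bibitem{Buc} J.R. B\"uchi, Weak second-order arithmetic and finite
automata, \emph{Z. Math. Logik Grundlagen Math.} 6 (1960).

\bibitem{CF} P. Cartier, D. Foata, \emph{Probl\`emes combinatoires de
commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer,
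1969.

\bibitem{GM} S. Guillemot, D. Marx, Finding small patterns in
permutations in linear time, \emph{Proc. SODA}, 2014.

\bibitem{GL} A. Gy\'arf\'as, J. Lehel, A Helly-type problem in trees, in
\emph{Combinatorial Theory and its Applications II}, North-Holland,
1970.

\bibitem{Hig} G. Higman, Ordering by divisibility in abstract algebras,
\emph{Proc. London Math. Soc.} (3) 2 (1952).

\bibitem{Jar} B. Jarvis, Pin classes I: Growth rates, arXiv:2412.04143.

\bibitem{MT} A. Marcus, G. Tardos, Excluded permutation matrices and the
Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004).

\bibitem{MH} M. Morse, G.A. Hedlund, Symbolic dynamics, \emph{Amer. J.
Math.} 60 (1938).

\bibitem{OPZ} D. Oudrar, M. Pouzet, I. Zaguia, Minimal prime ages, words
and permutation graphs, arXiv preprint, 2022.

\bibitem{VatSmall} V. Vatter, Small permutation classes, \emph{Proc.
London Math. Soc.} (3) 103 (2011).

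\bibitem{VatSurvey} V. Vatter, Permutation classes, in \emph{Handbook of
Enumerative Combinatorics}, CRC Press, 2015.

\end{thebibliography}

\end{document}
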